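\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\O}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\mg}{\mathfrak g}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
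\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hig}{Hig}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}

\title{The $p$-adic Simpson correspondence for rigid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a rigid analytic group with finitely many connected components over a complete algebraically closed extension of $\Q_p$. We prove that $v$-topological $G$-torsors correspond to $G$-Higgs bundles on all smooth proper rigid spaces if and only if the logarithm of $G$ is surjective. For such groups this answers a question of Heuer--Werner--Zhang, who treated the commutative and the linear algebraic case. The correspondence is natural in the group and in the space, and it applies to every algebraic group.

The proof uses a structure theorem for rigid groups with surjective logarithm. For a completely arbitrary rigid group, we also obtain Faltings' global correspondence for small objects.
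\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete algebraically closed extension of $\Q_p$, and let $X$ be a smooth proper rigid space over $K$. By work of Faltings for curves \cite{Fal05} and of Heuer in general \cite{Heu25}, there is an equivalence
\[
\{\text{Higgs bundles on }X\}\iso\{\text{vector bundles on }X_v\},
\]
the $p$-adic Simpson correspondence. The subject of this article is its extension from $\GL_n$ to other structure groups.

Let $G$ be a rigid group over $K$. The foundations for $G$-torsors on $X_v$ were laid in \cite{Heu26}. In \cite{Heu22}, Heuer used them to show that $G$-torsors on $X_v$ and $G$-Higgs bundles have the same \'etale sheaf of isomorphism classes, by a local construction that depends on a toric chart. Heuer--Werner--Zhang \cite[Question~1.2]{HWZ} ask for which $G$ there is a global equivalence
\begin{equation}\label{eq:main}
\{G\text{-Higgs bundles on }X\}\iso\{G\text{-torsors on }X_v\}.
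\end{equation}
We call such an equivalence a \emph{Simpson correspondence} if it is \'etale-locally isomorphic to the local construction; the precise meaning is given in Definition~\ref{d:simpson}.

The answer involves the logarithm $\log\colon \wh G\to\mg$, which is defined on the open subspace $\wh G\subseteq G$ of topologically $p$-torsion elements. We say that $G$ has \emph{surjective logarithm} if $\wh G(K')\to\mg(K')$ is surjective for every complete algebraically closed extension $K'$ of $K$. We call a commutative rigid group $A$ \emph{$p$-divisible} if $\wh A=A$ and $\log\colon A\to\Lie A$ is a surjection of adic spaces. In contrast to \cite{Far19}, we allow $A[p]$ to be infinite.

\begin{Theorem}\label{t:main}
Let $G$ be a rigid group over $K$ with finitely many connected components. The following are equivalent.
\begin{enumerate}
\item $G$ has surjective logarithm.
\item There are a $p$-divisible group $A$, a Zariski closed subgroup $\wt G\subseteq\GL_n\times A$ and an \'etale homomorphism $\wt G\to G$.
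\item For every $K'$ and every smooth proper rigid space $X$ over $K'$, there is a Simpson correspondence for $G_{K'}$ on $X$.
\item For every $K'$, there is a Simpson correspondence for $G_{K'}$ on some Tate curve over $K'$.
\end{enumerate}
\end{Theorem}

As for $\GL_n$, the correspondence depends on two choices. The first is a lift of $X$ to $B_{\mathrm{dR}}^+/\xi^2$. In place of the usual exponential of $K$, the second is an \'etale path from $0$ to $1$ in the closed unit disc.

\begin{Theorem}\label{t:natural}
A lift of $X$ and a path determine a Simpson correspondence \eqref{eq:main} for all $G$ satisfying the conditions of Theorem~\ref{t:main}. These correspondences commute with homomorphisms $G\to G'$ and with pullback along morphisms of lifted spaces.
\end{Theorem}

Every algebraic group has surjective logarithm. Indeed, each element of its Lie algebra is tangent to a connected commutative algebraic subgroup, and multiplication by $p$ is surjective on that subgroup.

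\begin{Corollary}
The equivalence \eqref{eq:main} holds for every algebraic group $G$ over $K$, affine or not.
\end{Corollary}

Two classes of groups were known. Heuer--Werner--Zhang \cite{HWZ} obtain \eqref{eq:main} for linear algebraic $G$ by the Tannakian formalism. They also treat commutative $G$, where they identify the surjectivity of the logarithm as the right condition. For reductive $G$ on curves, Heuer--Xu \cite{HX24} compare the moduli stacks. For $\GL_n$, Bhatt--Zhang explain the correspondence by a gerbe on the cotangent bundle; see \cite[Section~4]{Bha26}. A general rigid group has neither enough linear representations nor a theory of regular centralisers, so these methods do not carry over directly.

We do not address which Higgs bundles come from representations of the fundamental group. For groups with infinitely many components, we prove only the necessity of (1) and the next theorem.

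\subsection{The small correspondence}

Groups such as $\GL_n(\O^+)$ do not have surjective logarithm. For them one expects a correspondence for small objects, as constructed for $\GL_n$ in \cite{Fal05,AGT16}. For general $G$ this was proved on ordinary abeloid varieties in \cite[Theorem~1.6]{HWZ}, and the case of other spaces was left open there.

\begin{Theorem}[Theorem~\ref{t:small}]
Let $G$ be any rigid group. Let $X$ be a quasi-compact quasi-separated smooth rigid space with a lift to $B_{\mathrm{dR}}^+/\xi^2$. Then, with smallness measured by a suitable lattice in the tangent bundle, there is an equivalence
\[
\{\text{small }G\text{-Higgs bundles on }X\}\iso\{\text{small }G\text{-torsors on }X_v\}.
\]
\end{Theorem}

\subsection{Exponentiating Higgs fields}

Let $\T=T_X(1)$. Following \cite{Fal05,AGT16,Heu25,HX24}, we twist a Higgs bundle $(E,\theta)$ by the $\T$-torsor defined by the lift, using the map $v\mapsto\exp(\theta(v))$. This map converges only near the zero section of $\T$, which is enough for small objects (Section~\ref{s:functors}). In general it has to be continued to an \'etale covering group $J\to\T$.

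Section~\ref{s:groups} supplies the group theory for this continuation. We show that when the logarithm is surjective, $[\mg,\mg]$ integrates to a homomorphism from an algebraic group to $G$, and we deduce $(1)\Rightarrow(2)$.

Section~\ref{s:proper} proves $(2)\Rightarrow(3)$. Its main tool is Lemma~\ref{l:saturated}: an analytic identity that holds near the zero section of a covering group continues to hold on a smaller covering group. This takes the place of any control on how the centraliser of $\theta$ degenerates. We then lift the $\T$-torsor to $J$ by deforming it to the trivial torsor. For $\GL_n$ the corresponding splitting statement is due to Heuer, and a short proof by Petrov is given in \cite[Theorem~4.3.2]{Bha26}.

Section~\ref{s:necessity} proves $(4)\Rightarrow(1)$ by averaging over roots of unity on an annulus. The implication $(3)\Rightarrow(4)$ is trivial.

\section*{Setup and notation}

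The letter $K'$ always denotes a complete algebraically closed extension of $K$. Rigid spaces are regarded as adic spaces, and $\nu\colon X_v\to X_{\et}$ is the natural morphism of sites. We write $\B$ for the closed unit disc. A morphism from a connected smooth rigid space that maps a non-empty open subspace into a Zariski closed subspace maps everything into it. We refer to this as \emph{analytic continuation}.

A rigid group $G$ is smooth and separated. Its Lie algebra $\mg$ is also viewed as a rigid vector group. We write $\Ad(g)$ for the derivative of $h\mapsto ghg^{-1}$ and $\omega_G$ for the left-invariant Maurer--Cartan form. By \cite[Section~3.2]{Heu26}, we may fix a closed ball $\mg_0\subseteq\mg$ which $\exp$ identifies with an open subgroup $G_0\subseteq G$ that embeds into some $\GL_n$. The exponential is additive on commuting elements. We set
\[
\wh G=\bigcup_m\{g\in G: g^{p^m}\in G_0\},\qquad \log g=p^{-m}\exp^{-1}(g^{p^m}).
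\]
If $A$ is commutative, then $\wh A$ is an open subgroup and $\log$ is an \'etale homomorphism. Its kernel is a constant $p$-primary torsion group.

For an abelian sheaf $\Lambda$ on $X_{\et}$, we also write $\Lambda$ for its pullback to $X_v$ or to any space over $X$. Its \'etale cohomology agrees with its $v$-cohomology, and this cohomology turns cofiltered limits of spatial diamonds into colimits \cite[Propositions~14.7--14.9]{Sch22}.

\section{Higgs fields and Simpson functors}\label{s:functors}

In this section $G$ is any rigid group, and $X$ is any smooth rigid space of dimension $d$.

\subsection{The local correspondence}

Let $\wt\Omega=R^1\nu_*\O\cong\Omega_X(-1)$, and let $\T$ be its dual. We view both as rigid vector groups over $X$, and hence as sheaves on $X_v$. A \emph{$G$-Higgs bundle} is a $G$-torsor $E$ on $X_{\et}$ with a linear map $\theta\colon\T\to\ad(E)$ whose values commute. When $E=G$ is trivial, we simply call $\theta$ a Higgs field.

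An affinoid $U$ is \emph{toric} if it is equipped with a map to $\Spa K\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$ that is a composition of rational embeddings and finite \'etale maps. Extracting $p^m$-th roots of the $T_i$ gives toric spaces $U_m$. Their limit $U_\infty\to U$ is an affinoid perfectoid torsor under $\Gamma=\Z_p(1)^d$, and
\begin{equation}\label{eq:dec}
\O(U_\infty)=\wh{\bigoplus}_{a}\,\O(U)\,T^a,\qquad a\in(\Z[1/p]\cap[0,1))^d.
\end{equation}
The group $\Gamma$ acts on $T^a$ by a character $\zeta^a$ of finite order.

A continuous homomorphism $c\colon\Gamma\to G(U)$ defines a $v$-torsor $U_\infty\times^{\Gamma,c}G$. For $G=\G_a$ this gives an isomorphism $\Hom_{\mathrm{cts}}(\Gamma,\O(U))=\wt\Omega(U)$. Dually we obtain a homomorphism
\[
\iota\colon\Gamma\to\T(U)
\]
which sends a basis to a basis. Passing to $U_m$ restricts $\iota$ to $p^m\Gamma$. If a Higgs field $\theta$ on $U$ satisfies $\theta(\iota\Gamma)\subseteq\mg_0(U)$, we set
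\[
V_\theta=U_\infty\times^{\Gamma,\,\exp\circ\theta\circ\iota}G.
\]
Every Higgs field satisfies this condition on $U_m$ for large $m$.

\begin{Theorem}[{\cite[Theorem~1.2]{Heu22}}]\label{t:heuer}
The rule $\theta\mapsto V_\theta$ induces an isomorphism from the \'etale sheaf of Higgs fields modulo $\Ad(G)$ to $R^1\nu_*G$. It is independent of the charts and natural in $G$ and $X$.
\end{Theorem}

We call a global section $\tau$ of this sheaf a \emph{type}. Every Higgs bundle and every $v$-torsor has a type. The objects of type $\tau$ over varying $U\in X_{\et}$ form gerbes $\Hig_\tau$ and $\Bun_\tau$ on $X_{\et}$.

We also need to compare automorphisms; compare \cite[Section~6]{Heu22}. An element of $G(U)$ that fixes $\theta$ commutes with $\exp(\theta(\iota\Gamma))$, by analytic continuation. It therefore acts on $V_\theta$ by left multiplication.

\begin{Lemma}\label{l:aut}
Left multiplication defines an isomorphism $\Aut(G,\theta)\to\nu_*\Aut(V_\theta)$ of sheaves on $U_{\et}$.
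\end{Lemma}

\begin{proof}
Injectivity is clear. Put $c=\exp\circ\theta\circ\iota$. After localising, an automorphism of $V_\theta$ is an element $g\in G(U_\infty)$ with $\gamma^*g=c(\gamma)^{-1}gc(\gamma)$ for all $\gamma\in\Gamma$.

By \cite[Proposition~4.1]{Heu26}, we have $(G/G_0)(U_\infty)=\varinjlim_m(G/G_0)(U_m)$. Replacing $U$ by a toric \'etale cover of some $U_m$, we can thus write $g=g_0g_1$ with $g_0\in G(U)$ and $g_1\in G_0(U_\infty)$. Then
\[
\gamma^*g_1=\alpha(\gamma)\,g_1\,c(\gamma),\qquad\text{where }\alpha(\gamma)=g_0^{-1}c(\gamma)^{-1}g_0.
\]
For $\gamma$ in some subgroup $\Gamma'=p^m\Gamma$, the elements $\alpha(\gamma)$ and $c(\gamma)$ lie in $G_0(U)$, and they map to $1+p^2M_n(\O^+(U))$ under $G_0\hookrightarrow\GL_n$.

Expand the matrix $g_1$ as $\sum_a g_{1,a}T^a$ using \eqref{eq:dec}. For $\gamma\in\Gamma'$ we get $\zeta^a(\gamma)g_{1,a}=\alpha(\gamma)g_{1,a}c(\gamma)$. A root of unity $\zeta\neq1$ satisfies $|\zeta-1|\geq|p|$, so $g_{1,a}=0$ unless $\zeta^a$ is trivial on $\Gamma'$. Thus $g$ is $\Gamma'$-invariant, so it lies in $G(U_m)$ and commutes with $c(\Gamma')$. Since $\iota$ of any open subgroup spans $\T$, it follows that $g$ fixes $\theta$.
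\end{proof}

\begin{Definition}\label{d:simpson}
A \emph{Simpson functor of type $\tau$} is a morphism of stacks $S\colon\Hig_\tau\to\Bun_\tau$ with the following property. For every local Higgs field $\theta$ of type $\tau$, there is \'etale-locally an isomorphism $S(G,\theta)\cong V_\theta$ under which $\Aut(G,\theta)$ acts by left multiplication. A \emph{Simpson correspondence} for $G$ on $X$ is a family of Simpson functors, one for each type.
\end{Definition}

By Lemma~\ref{l:aut}, a Simpson functor is a fully faithful morphism of gerbes, hence an equivalence. A Simpson correspondence therefore gives an equivalence \eqref{eq:main} on global sections.

\subsection{Twisting}

A \emph{Higgs--Tate torsor} is a $\T$-torsor $\cT$ on $X_v$ whose class in $R^1\nu_*\T=\T\otimes\wt\Omega$ is the identity. On a toric space, $U_\infty\times^{\Gamma,\iota}\T$ is an example.

A lift of $X$ to $B_{\mathrm{dR}}^+/\xi^2$ gives a Higgs--Tate torsor, functorially in the lift. Up to sign, it is the sheaf of lifts of a perfectoid point of $X$ to its canonical first-order thickening \cite{AGT16,Heu25}. A proper $X$ always has a lift \cite{Guo23}. We use lifts only through $\cT$.

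By a \emph{ball} in $\T$ we mean the $\O^+$-span of a local basis.

\begin{Definition}\label{d:exp}
Let $J\to\T$ be a homomorphism of abelian sheaves on $X_v$. An \emph{exponential of type $\tau$} on $J$ assigns to each Higgs field $\theta$ of type $\tau$ over $U\in X_{\et}$ a homomorphism $\epsilon_\theta\colon J|_U\to G$. We require compatibility with restriction and the following two conditions.
\begin{enumerate}
\item[(E1)] $\epsilon_{\Ad(g)\theta}=g\epsilon_\theta g^{-1}$ for all $g\in G(U)$.
\item[(E2)] \'Etale-locally, $J\to\T$ has a homomorphic section $\sigma$ over a ball such that $\epsilon_\theta\circ\sigma=\exp\circ\theta$.
\end{enumerate}
\end{Definition}

By (E1), the maps $\epsilon_\theta$ glue to an action of $J$ on every Higgs bundle $E$ of type $\tau$. All isomorphisms of Higgs bundles are equivariant for this action.

\begin{Proposition}\label{p:twist}
Suppose that $J$ carries an exponential of type $\tau$ and that $R^1\nu_*J\to R^1\nu_*\T$ is injective. Let $\cL$ be a $J$-torsor on $X_v$ that induces a Higgs--Tate torsor. Then $(E,\theta)\mapsto\cL\times^JE$ is a Simpson functor of type $\tau$.
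\end{Proposition}

\begin{proof}
We work on a toric $U$ on which $E$ is trivial and $\sigma$ exists. After passing to some $U_m$, the domain of $\sigma$ contains $\iota(\Gamma)$. The $J$-torsors $\cL$ and $U_\infty\times^{\Gamma,\sigma\iota}J$ have the same image in $R^1\nu_*\T$, so they are \'etale-locally isomorphic. By (E2), such an isomorphism identifies $\cL\times^JG$ with $V_\theta$, compatibly with left multiplication.
\end{proof}

\subsection{Small objects}

Suppose that $\T^+\subseteq\T$ is a locally free $\O^+$-lattice and that $\cT^+$ is a $\T^+$-torsor on $X_v$ inducing a Higgs--Tate torsor.

Such a pair exists when $X$ is quasi-compact and quasi-separated and has a Higgs--Tate torsor $\cT$. Indeed, flattening a formal model of $\T$ gives a lattice. Since $H^1_v(X,\T)=\varinjlim_m H^1_v(X,p^{-m}\T^+)$, the torsor $\cT$ reduces to a multiple of this lattice.

We call a type, and every object of that type, \emph{small} if the type is \'etale-locally represented by Higgs fields $\theta$ with $\theta(\T^+)\subseteq\mg_0$.

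\begin{Theorem}\label{t:small}
For any rigid group $G$, twisting by $\cT^+$ is an equivalence from small $G$-Higgs bundles on $X$ to small $G$-torsors on $X_v$.
\end{Theorem}

\begin{proof}
Take $J=\T^+$. A Higgs field of small type is locally of the form $\Ad(g)\theta$ with $\theta(\T^+)\subseteq\mg_0$. The homomorphism $v\mapsto g\exp(\theta(v))g^{-1}$ on $\T^+$ agrees with $\exp\circ\Ad(g)\theta$ near zero. By analytic continuation it is the only homomorphism with this property. These homomorphisms therefore glue and satisfy (E1) and (E2). Finally, $R^1\nu_*\O^+=R^1\nu_*\O$ by \cite[Theorem~1.7]{Heu26}, so Proposition~\ref{p:twist} applies.
\end{proof}

\section{Rigid groups with surjective logarithm}\label{s:groups}

In this section we prove the implication $(1)\Rightarrow(2)$ of Theorem~\ref{t:main}. Since $\pi_0(G)$ is finite, there is an $m$ such that $g^{p^m}$ lies in the identity component $G^0$ for all $g\in\wh G$. Hence $G^0$ also has surjective logarithm, and we assume that $G$ is connected.

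\subsection{Lifting morphisms from an algebraic group}

We use standard facts on linear algebraic groups from \cite[\S\S7,\,11,\,12]{Bor91}. The \emph{hull} of a Lie subalgebra is the smallest algebraic subgroup whose Lie algebra contains it. By a theorem of Chevalley, a Lie subalgebra has the same derived algebra as the Lie algebra of its hull.

Embed $\mg$ into some $\mathfrak{gl}_n$ by Ado's theorem, and let $L$ be its hull. Then $D=[L,L]$ has Lie algebra $[\mg,\mg]$, and $L$ normalises $\mg$. Replacing $L$ by a finite cover, we may assume that $D$ is the semidirect product of a unipotent group and a simply connected semisimple group $M$. Let $H$ be the image of $\Ad\colon L\to\GL(\mg)$. By analytic continuation, $\Ad\colon G\to\GL(\mg)$ also factors through $H$. Its kernel is the centre $Z$ of $G$.

\begin{Definition}
Let $Y$ be a smooth rigid space. A \emph{lift} of a morphism $\phi\colon Y\to L$ is a morphism $\psi\colon Y\to G$ with $\Ad\circ\psi=\Ad\circ\phi$ and $\psi^*\omega_G=\phi^*\omega_L$.
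\end{Definition}

Liftable morphisms are stable under precomposition, pointwise products and pointwise inverses. If $Y$ is connected, two lifts differ by an element of $Z(K)$. For $y\in\mg(K)$ near $0$, the morphism $\B\to L$, $s\mapsto\exp(sy)$, is liftable.

Let $B$ be the Borel subgroup of $L$ generated by the radical and a Borel subgroup $B_M\subseteq M$. Put $\mb=\mg\cap\Lie B$. Since $\Lie M\subseteq\mg$, the map $\mb\to\mg/[\mg,\mg]$ is surjective. Moreover $\mb$ contains $\Lie(B\cap D)$, so $B$ is the hull of $\mb$.

Put $N=[B,B]$, so that $\Lie N=[\mb,\mb]$. For any $M$-module $W$ we have $(\Lie B_M)W=(\Lie M)W$. Applying this to the radical of $\Lie L$ shows that $N$ is generated by the unipotent radicals of $D$ and $B_M$.

We call $x\in\mb(K')$ \emph{generic} if $d\lambda(x)\neq0$ for every non-trivial character $\lambda$ of $B$. This excludes countably many hyperplanes, so the generic elements span $\mb(K)$. For generic $x$, the hull $L_x$ of $K'x$ is the product of a maximal torus of $L_{K'}$ and a vector group.

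\begin{Lemma}\label{l:generic}
Let $x\in\mb(K')$ be generic. There are $g\in\wh G(K')$ and $l\in\wh L_x(K')$ with $\log g=x=\log l$ and $\Ad(g)=\Ad(l)$.
\end{Lemma}

\begin{proof}
Choose $g$ and $l$ with logarithm $x$. For large $m$, both $\Ad(g)^{p^m}$ and $\Ad(l)^{p^m}$ equal $\exp(p^m\ad x)$. This element generates a Zariski dense subgroup of $\Ad(L_x)$, so $\Ad(g)$ centralises $\Ad(L_x)$.

It follows that $\Ad(g)\Ad(l)^{-1}$ has $p$-power order and centralises the maximal torus of $\Ad(L_x)$. This torus is maximal in the connected group $H_{K'}$, so it contains every semisimple element that centralises it. Hence $\Ad(g)\Ad(l)^{-1}$ is the image of an element of $p$-power order of $L_x$. We multiply $l$ by this element.
\end{proof}

\subsection{The derived group}

\begin{Proposition}\label{p:unipotent}
Every morphism $\B^k\to N$ is liftable.
\end{Proposition}

\begin{proof}
Let $\mathcal C_k\subseteq N(\B^k)$ be the subgroup of liftable morphisms, and let $W=N/[N,N]$, a vector group. By the Malcev correspondence, $N(\B^k)$ is nilpotent with abelianisation $W(\B^k)$. It therefore suffices to show that $\mathcal C_k$ surjects onto $W(\B^k)$.

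Let $W'\subseteq W$ be the largest linear subspace such that $W'(\B^k)$ lies in the image of $\mathcal C_k$ for all $k$. It is stable under conjugation by $\exp(y)$ for small $y\in\mb(K)$, and hence under $B$. Suppose that $\overline W=W/W'$ is non-zero. We will find a non-zero $z\in\overline W(K)$ with the following property:
\begin{quote}
for arbitrarily large $\lambda\in K$, some liftable morphism $\B\to N$ projects to $s\mapsto s\lambda z$ in $\overline W$.
\end{quote}
Precomposing with morphisms $\B^k\to\B$ then shows that the preimage of $Kz$ in $W$ has the property defining $W'$. This contradicts maximality.

\emph{Case 1: $B$ does not act unipotently on $\overline W$.} The action factors through the commutative group $B/N$. So there is an eigenvector $z$ whose character $\alpha$ is non-trivial. Fix a generic $x\in\mb(K)$ so small that $s\mapsto\exp(sx)$ is liftable on $\B$ and $|d\alpha(x)|<|p|$.

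For $r\in K$, choose $w\in N(K)$ with image $rz$. Apply Lemma~\ref{l:generic} to $x$ and to $\Ad(w)x$. This gives liftable elements $l$ and $wl'w^{-1}$, where $l,l'\in\wh L_x(K)$ both have logarithm $x$. Their commutator $u$ is a liftable element of $N(K)$, and its image in $\overline W$ is
\[
\overline u=r\,(\alpha(l)-1)(1-\alpha(l'))\,z.
\]
Both $\alpha(l)$ and $\alpha(l')$ have logarithm $d\alpha(x)\neq0$. Their distance from $1$ is thus bounded below independently of $r$, so $\overline u$ can be made arbitrarily large.

The commutator $s\mapsto[\exp(sx),u]$ is liftable and projects to $(e^{s\,d\alpha(x)}-1)\overline u$. After an automorphism of $\B$, this becomes $s\mapsto s\,d\alpha(x)\,\overline u$, as required.

\emph{Case 2: $B$ acts unipotently on $\overline W$.} Let $\overline\mb$ be the quotient of $\mb$ by the kernel of $\Lie N\to\overline W$. Its derived algebra is $\overline W\neq0$, and $B$ acts unipotently on it. So $\overline\mb$ is nilpotent and not abelian.

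Choose a small $y\in\mb(K)$ whose image lies in the second centre of $\overline\mb$ but not in the centre. Choose a generic $x$ such that the image $z$ of $[x,y]$ is non-zero. Then $z$ lies in $\overline W$ and is central in $\overline\mb$.

For $\lambda\in K^\times$, Lemma~\ref{l:generic} gives a liftable $l\in B(K)$ with logarithm $\lambda x$. Since $l$ acts unipotently on $\overline\mb$, it acts by $\exp(\lambda\ad x)$. It therefore sends the image of $y$ to $y+\lambda z$. Hence the liftable morphism $s\mapsto[l,\exp(sy)]$ projects to $s\lambda z$.
\end{proof}

\begin{Corollary}\label{c:derived}
The inclusion $D\to L$ is liftable.
\end{Corollary}

\begin{proof}
Exhaust $N$ by polydiscs containing $1$, and normalise the lifts by $\psi(1)=1$. They glue, so $N\to L$ is liftable. The same argument for the opposite Borel subgroup shows that the opposite maximal unipotent subgroup $N^-\subseteq M$ is liftable.

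By the usual formula in $\mathrm{SL}_2$, each coroot $\G_m\to M$ is a product of morphisms to root subgroups, so it is liftable. Since $M$ is simply connected, its maximal torus $T_M$ is the direct product of the simple coroots. Hence the big cell $N^-T_MN\subseteq D$ is liftable.

Every element of $D(K)$ is a product of two elements of the big cell. So all translates of the big cell are liftable. Finitely many translates cover $D$, and we normalise their lifts so that they agree at a common point. The pairwise intersections are connected, so the lifts glue.
\end{proof}

\subsection{One-parameter groups}

\begin{Lemma}\label{l:Ga}
Let $I\subseteq\G_a$ be an open subgroup.
\begin{enumerate}
\item If $I$ contains the Gauss point of a closed disc, then it contains the disc.
\item Let $I^0$ be the union of the closed discs around $0$ contained in $I$. Then $I/I^0$ is a constant $p$-primary torsion group.
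\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), the open set $I$ contains the complement $Y$ of finitely many residue classes in the disc. The translates $Y+a-b$ with $a,b\in Y(K)$ lie in $I$ and cover the disc.

For (2), note that a connected affinoid in $\G_a$ contains the Gauss point of the smallest closed disc containing it. By (1), $I$ is therefore a union of closed discs. Hence it is a union of cosets $a+I^0$ with $a\in I(K)$, and $p^ma\in I^0$ for large $m$.
\end{proof}

\begin{Lemma}\label{l:onepar}
Let $x\in\mb(K)$ be generic. There are a connected one-dimensional $p$-divisible group $A_x$ and a liftable homomorphism $\phi_x\colon A_x\to L$ whose derivative sends a generator of $\Lie A_x$ to $x$.
\end{Lemma}

\begin{proof}
Consider the reduced rigid space
\[
Q=\{(g,l,t)\in\wh G\times\wh L_x\times\G_a:\ \Ad(g)=\Ad(l),\ \log g=tx=\log l\}.
\]
We first check that it is a group. Locally on $Q$ we have $g^{p^m}=\exp(p^mtx)$ for large $m$. If $(g',l',t')$ is a second point, then $\Ad(g')$ fixes $x$, so $g'$ commutes with $g^{p^m}$. The commutator $[g,g']$ lies in $Z$ because $L_x$ is commutative. It is therefore killed by $p^m$, and
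\[
(gg')^{p^{m+1}}=\exp(p^{m+1}(t+t')x).
\]
Thus $Q$ is closed under multiplication. It is clearly closed under inversion.

Near the identity, $Q$ is the graph of the exponential, so the homomorphism $t\colon Q\to\G_a$ is \'etale. By Lemma~\ref{l:generic} it is surjective on $K'$-points for all $K'$. In particular, its image contains the Gauss point of every closed disc.

Each connected component of $Q$ is a translate of $Q^0$ by a $K$-point. Hence the open subgroup $t(Q^0)$ contains Gauss points of arbitrarily large discs. By Lemma~\ref{l:Ga}, it is all of $\G_a$. The group $Q^0$ is commutative by analytic continuation, it equals $\wh{Q^0}$, and its logarithm is $t$. We take $A_x=Q^0$ and $\phi_x=l$, with lift $g$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{t:main}]
Choose generic elements $x_1,\dots,x_k\in\mb(K)$ that form a basis of $\mg/[\mg,\mg]$. Put $A=\prod_iA_{x_i}$ and $\phi(a)=\phi_{x_1}(a_1)\cdots\phi_{x_k}(a_k)$. Since $L/D$ is commutative, $\phi$ is a homomorphism modulo $D$. Therefore
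\[
\wt G=\{(l,a)\in L\times A:\ l\equiv\phi(a)\bmod D\}
\]
is a Zariski closed subgroup of $L\times A$.

The map $(\delta,a)\mapsto(\delta\phi(a),a)$ identifies the space $D\times A$ with $\wt G$. So $\wt G$ is connected, and the projection $\wt G\to L$ identifies $\Lie\wt G$ with $\mg$. By Corollary~\ref{c:derived} and Lemma~\ref{l:onepar}, this projection has a lift $q\colon\wt G\to G$, which we normalise by $q(1)=1$.

For $h\in\wt G(K)$, the morphisms $h'\mapsto q(hh')$ and $h'\mapsto q(h)q(h')$ lift the same morphism and agree at $1$. So $q$ is a homomorphism. Its derivative is an isomorphism, so it is \'etale.
\end{proof}

\section{The correspondence on proper spaces}\label{s:proper}

\subsection{Coverings of the tangent bundle}

Let $X$ be a smooth rigid space. An \'etale sheaf is Zariski-constructible if it is finite locally constant along a locally finite stratification by Zariski locally closed subspaces. We call an abelian sheaf $\Lambda$ on $X_{\et}$ \emph{admissible} if it is a filtered union of Zariski-constructible subsheaves killed by powers of $p$.

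We use two results of Bhatt--Hansen \cite[Section~3]{BH22}. For a proper morphism $f$ of rigid spaces over $K$, the functor $Rf_*$ preserves Zariski-constructible complexes of $\Z/p^m$-modules. On such complexes it also commutes with base change.

\begin{Definition}
A \emph{covering} of $\T$ is an extension
\[
0\to\Lambda\to J\to\T\to0
\]
of abelian sheaves on $X_v$ with $\Lambda$ admissible.
\end{Definition}

Fibre products of coverings over $\T$ are coverings. Since $R^1\nu_*\Lambda=0$, the map $R^1\nu_*J\to R^1\nu_*\T$ is injective.

The $\Lambda$-torsor $J\to\T$ descends to $\T_{\et}$, and its group law descends to $(\T\times_X\T)_{\et}$. Consequently, coverings and their homomorphisms to rigid groups can be specified on smooth $X$-spaces with the \'etale topology. We use this freely.

Over an affinoid $U$ on which $\T$ is free, the zero section is the inverse limit of the balls around it. Since $J$ is trivialised along the zero section, it has a section $\sigma$ over some ball with $\sigma(0)=0$. Any two such sections agree on a smaller ball. The same uniqueness on $\T\times_X\T$ shows that $\sigma$ is additive on a smaller ball. We call $\sigma$ the \emph{germ} of $J$.

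\begin{Lemma}\label{l:saturated}
Let $J_0$ be a covering. Let $J\subseteq J_0$ be a sheaf of subgroups on smooth $X$-spaces with the following properties.
\begin{enumerate}
\item $J$ contains the germ of $J_0$.
\item Let $U$ be connected and $j\in J_0(U)$. If $j$ lies in $J$ over some non-empty space \'etale over $U$, then $j\in J(U)$.
\end{enumerate}
Then $J$ is a covering.
\end{Lemma}

\begin{proof}
Call a subsheaf of an \'etale sheaf \emph{clopen} if, for each local section, the locus where it belongs to the subsheaf is open and closed. This property is preserved by pullback. On a locally connected \'etale site, a clopen subsheaf of a locally constant sheaf is locally constant.

Let $\Lambda_0$ be the kernel of $J_0\to\T$, and put $\Lambda=\Lambda_0\cap J$ on $X_{\et}$. By (2), $\Lambda$ is clopen in $\Lambda_0$. Its intersection with a Zariski-constructible subsheaf of $\Lambda_0$ is thus locally constant along the same strata. So $\Lambda$ is admissible.

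We next check that $\Lambda$ is the kernel of $J\to\T$ on every smooth $X$-space $U$. A section of this kernel is \'etale-locally the pullback of some $\lambda\in\Lambda_0(X')$ along a smooth map $U\to X'$, where $X'\in X_{\et}$ is connected. This map has a section over a non-empty open subspace of $X'$. By (2), it follows that $\lambda\in\Lambda(X')$.

It remains to prove surjectivity. On $\T_{\et}$, the sheaf $J$ is a clopen subsheaf of the $\Lambda_0$-torsor $J_0$, and we must show that all its stalks are non-empty. Pull back to the fibre of $\T$ over a geometric point $\Spa(K',K'^+)\to X$. This fibre is an affine space, so it is connected, and spaces \'etale over it are locally connected. The sheaf $\Lambda_0$ is constant on it, so $J_0$ and $J$ are locally constant there. The stalk of $J$ at the origin is non-empty, and hence all stalks are.
\end{proof}

Here is the basic example. Let $A$ be a $p$-divisible group with Lie algebra $\ma$, and put $\Delta=\ker(\log)$. Let $\Sigma\subseteq\ma\otimes\wt\Omega$ be a reduced closed subspace such that $\pi\colon\Sigma\to X$ is finite. For a smooth $X$-space $U$, each $v\in\T(U)$ defines by contraction a morphism $\langle v\rangle\colon\Sigma_U\to\ma$. Set
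\[
J_\Sigma(U)=\{(v,\chi):\ v\in\T(U),\ \chi\colon\Sigma_U\to A,\ \log\circ\chi=\langle v\rangle\}.
\]
The functor $\pi_*$ is exact and commutes with base change \cite[Section~2.6]{Hub96}. Hence $\chi$ exists \'etale-locally on $U$, and $J_\Sigma$ is a covering with kernel $\pi_*\Delta$. Its germ is $v\mapsto(v,\exp\langle v\rangle)$.

\subsection{Exponentials}

\begin{Proposition}\label{p:exp}
Let $G$ have finitely many connected components and satisfy condition (2) of Theorem~\ref{t:main}. Then every type $\tau$ on $X$ admits an exponential on some covering.
\end{Proposition}

\begin{proof}
We use $q\colon\wt G\to G$ to identify $\mg$ with $\Lie\wt G\subseteq\mathfrak{gl}_n\oplus\ma$, and we write $x=(x_1,x_2)$ accordingly. Let $R\subseteq G(K)$ be a set of representatives of $\pi_0(G)$ containing $1$.

By a \emph{representative} over a smooth $X$-space $U$, we mean a section of $\mg\otimes\wt\Omega$ over $U$ that is \'etale-locally $G$-conjugate to the pullback of a Higgs field of type $\tau$.

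\emph{Step 1: spectral data.} For a representative $\theta$, let $\mathcal B_\theta\subseteq M_n(\O_U)$ be the commutative algebra generated by $\theta_1(\T)$. Its spectrum $Y_\theta$ is a closed subspace of $\wt\Omega_U$ that is finite over $U$. Its points are the joint eigenvalues of $\theta_1$.

The characteristic polynomial of $x_1$ and the component $x_2$ are invariant under $\Ad(\wt G)$. By analytic continuation they are invariant under $\Ad(G^0)$. It follows that the reduced subspaces
\[
\bigcup_{s\in R}Y_{\Ad(s)\theta}\qquad\text{and}\qquad\bigcup_{s\in R}\operatorname{graph}\big((\Ad(s)\theta)_2\big)
\]
do not depend on the representative $\theta$. They descend to closed subspaces $\Sigma_1\subseteq\wt\Omega$ and $\Sigma_2\subseteq\ma\otimes\wt\Omega$ that are finite over $X$. Using the $p$-divisible groups $\wh\G_m$ and $A$, we form the covering
\[
J_0=J_{\Sigma_1}\times_\T J_{\Sigma_2}.
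\]

\emph{Step 2: functional calculus.} Let $\theta$ be a representative over $U$, and let $j=(v,\chi_1,\chi_2)\in J_0(U)$. Since $\log$ is \'etale, the restriction of $\chi_1$ to $(Y_\theta)_{\mathrm{red}}$ extends uniquely to a morphism $Y_\theta\to\wh\G_m$ with logarithm $\langle v\rangle$. This is a unit of $\mathcal B_\theta$, and thus an element of $\GL_n(U)$. Evaluating $\chi_2$ on the graph of $\theta_2$ gives an element of $A(U)$. Together these define a homomorphism
\[
e_\theta\colon J_0|_U\to\GL_n\times A.
\]
It commutes with base change in $U$, and it sends the germ to $\exp\circ\theta$. By construction,
\begin{equation}\label{eq:equiv}
e_{\Ad(q(h))\theta}=h\,e_\theta\,h^{-1}\qquad\text{for }h\in\wt G(U).
\end{equation}

\emph{Step 3: equivariance for $G^0$.} Suppose that $e_\theta(j)$ lies in $\wt G(U)$. We claim that for all $g\in G^0(U)$,
\begin{equation}\label{eq:cond}
e_{\Ad(g)\theta}(j)\in\wt G(U)\qquad\text{and}\qquad q\big(e_{\Ad(g)\theta}(j)\big)=g\,q(e_\theta(j))\,g^{-1}.
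\end{equation}
It suffices to treat the universal $g$ over the smooth $X$-space $U\times G^0$. The map $q$ has a section over a neighbourhood of $1\in G^0$. Over that neighbourhood the claim follows from \eqref{eq:equiv}. It then holds everywhere by analytic continuation.

\emph{Step 4: the covering $J$.} Define $J\subseteq J_0$ as follows. Locally choose a representative $\theta$, and require that $e_\theta(j)\in\wt G$ and that \eqref{eq:cond} holds for the finitely many $g\in R$. Applying Step~3 to each $\Ad(s)\theta$, we see that \eqref{eq:cond} then holds for all $g\in G(U)$. In particular, the condition does not depend on $\theta$.

The condition defines a subgroup because all the maps $e_\theta$ are homomorphisms. It holds on the germ. It satisfies property (2) of Lemma~\ref{l:saturated} by analytic continuation, since $\wt G$ is Zariski closed and $G$ is separated. So $J$ is a covering, and $\epsilon_\theta=q\circ e_\theta$ satisfies (E1) and (E2).
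\end{proof}

\subsection{Lifting the Higgs--Tate torsor}

Let $t$ be the coordinate on $\B$. A \emph{path} is a universal pro-finite-\'etale cover $(\B_i)_i$ of $\B$ together with compatible points $0_i,1_i\in\B_i(K)$ above $0$ and $1$. We fix a path. We now assume that $X$ is proper, and we fix a Higgs--Tate torsor $\cT$.

\begin{Proposition}\label{p:lift}
For every covering $J$, there is a canonical $J$-torsor $\cL_J$ on $X_v$ that lifts $\cT$. It is functorial in $J$.
\end{Proposition}

\begin{proof}
Let $\Lambda$ be the kernel of $J\to\T$. By proper base change, the direct image of $\Lambda$ along $X\times\B\to\B$ is the constant complex $R\Gamma(X,\Lambda)$. A connected affinoid is a $K(\pi,1)$ for $p$-torsion coefficients \cite[Theorem~1.2]{Sch13}. Hence $\varinjlim_iR\Gamma(\B_i,C)=C$ for every $p$-primary torsion group $C$. It follows that restriction to the points $0_i$ is an isomorphism
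\begin{equation}\label{eq:acyclic}
\varinjlim_iR\Gamma(X\times\B_i,\Lambda)\iso R\Gamma(X,\Lambda).
\end{equation}

On $X\times\B$, let $t\cT$ be the pushout of $\cT$ along $t\colon\T\to\T$. Its lifts to $J$ form a gerbe banded by $\Lambda$. Over $t=0$, the trivial $J$-torsor is a lift. By \eqref{eq:acyclic} in degrees $2$ and $1$, this lift extends to $X\times\B_i$ for some $i$. By \eqref{eq:acyclic} in degrees $1$ and $0$, the extension is unique up to unique isomorphism in the colimit over $i$.

We define $\cL_J$ to be the restriction of this extension to $X\times\{1_i\}$. Functoriality follows from uniqueness.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem~\ref{t:main}]
Condition (2) is stable under base change, so we may take $K'=K$. For each type, Proposition~\ref{p:exp} gives an exponential on a covering $J$. By Proposition~\ref{p:twist},
\[
S(E,\theta)=\cL_J\times^JE
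\]
is a Simpson functor of that type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:natural}]
Let $(E,\theta)$ be a Higgs bundle on $X$. For $i=1,2$, let $J_i$ be a covering with a homomorphism $\epsilon_i\colon J_i\to\Aut(E)$ that sends the germ to $\exp\circ\theta$. By analytic continuation and Lemma~\ref{l:saturated}, the equaliser $J_{12}\subseteq J_1\times_\T J_2$ of $\epsilon_1$ and $\epsilon_2$ is a covering. This gives isomorphisms
\[
\cL_{J_1}\times^{J_1}E\ \cong\ \cL_{J_{12}}\times^{J_{12}}E\ \cong\ \cL_{J_2}\times^{J_2}E.
\]
They are transitive, as one sees from the equaliser of three such homomorphisms. Thus $S(E,\theta)$ can be computed from any pair $(J,\epsilon)$. In particular, it does not depend on $\wt G$.

Let $f\colon G\to G'$ be a homomorphism. A pair for $(E,\theta)$ induces a pair for $f_*(E,\theta)$, so $f_*\circ S\cong S\circ f_*$.

Let $f\colon X'\to X$ be a morphism of lifted spaces. It induces a map $\cT'\to f^*\cT$ that is equivariant for $df\colon\T'\to f^*\T$. Then $J'=\T'\times_{f^*\T}f^*J$ is a covering of $\T'$, and $\epsilon$ induces a pair for $f^*(E,\theta)$ on $J'$. The uniqueness in Proposition~\ref{p:lift} gives $\cL_{J'}=\cT'\times_{f^*\cT}f^*\cL_J$. Hence $S\circ f^*\cong f^*\circ S$.
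\end{proof}

\section{Necessity of the condition on the logarithm}\label{s:necessity}

In this section, annuli are subspaces of $\G_m$ centred at $0$, with coordinate $T$. We identify $\Gamma=\Z_p(1)$ with $\Z_p$. For an annulus $Y$, we write $Y_m$ and $Y_\infty$ for the Kummer tower of $T$. The inclusion $\Gamma\to K$ defines a section $\omega$ of $\wt\Omega$, which corresponds to $\pm dT/T$. It descends to every Tate curve.

\subsection{Commutative groups}

\begin{Proposition}\label{p:annulus}
Let $A$ be a commutative rigid group of dimension $e$, and let $x\in\ma(K)$. Suppose that some open annulus $Y$ carries an $A$-torsor $P$ on $Y_v$ of type $x\omega$. Then $p^ex\in\log\wh A(K)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: reduction to $\wh A$.} Choose $m$ such that $c_0(\gamma)=\exp(\gamma x)$ is defined on $p^m\Gamma$. Over $Y_m$, the torsor defined by $c_0$ has the same type as $P$. So the two torsors become isomorphic on an \'etale cover.

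We shrink $Y$ to a thin open annulus adjacent to a circle. The \'etale cover is then refined by a finite \'etale Galois cover $W\to Y$ in which $W$ is isomorphic to an open annulus. To see this, localise at the corresponding rank two point of $Y$. There the \'etale cover is refined by a finite one, and a finite cover of a sufficiently thin annulus is a disjoint union of annuli; see \cite[Section~2]{BL85}.

The space $W_\infty=W\times_{Y_m}Y_\infty$ is a torsor over $Y$ under a profinite group $\Pi$ that contains $p^m\Gamma$ as an open central subgroup. The torsor $P$ is given by a cocycle $c\colon\Pi\to A(W_\infty)$ extending $c_0$. Comparing $c(\gamma\sigma)$ with $c(\sigma\gamma)$ for $\gamma\in p^m\Gamma$ shows that $c$ takes values in $A(W)$.

The group $\Pi$ preserves the orientation of $W$. Hence $\sigma\mapsto\operatorname{Res}(c(\sigma)^*\omega_A)$ is a homomorphism $\Pi\to\ma(K)$. It vanishes on a subgroup of finite index, so it is zero. On an open annulus, a form with residue zero is exact. Thus $c(\sigma)^*\omega_A=dF$ for some $F\colon W\to\ma$ vanishing at a chosen point $w\in W(K)$. On any closed subannulus containing $w$, we have
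\[
\big(c(\sigma)/c(\sigma)(w)\big)^{p^k}=\exp(p^kF)\qquad\text{for large }k.
\]
Therefore $c(\sigma)\in A(K)\cdot\wh A(W)$.

So $c$ induces a homomorphism $\Pi\to A(K)/\wh A(K)$ with finite image. The target has no $p$-torsion, so the image has order prime to $p$. Consequently a power of $P$ with exponent prime to $p$ reduces to $\wh A$.

Let $C\subseteq\ma$ be the image of $\log\colon\wh A\to\ma$. This is an open subgroup, and $C(K)=\log\wh A(K)$ is a $\Z_p$-module. We have obtained a $C$-torsor on $Y_v$ of type $ux\omega$, for some integer $u$ prime to $p$.

\emph{Step 2: averaging the torsor.} Rescale $T$ so that $Y$ contains the unit circle $U$. For an abelian $v$-sheaf $\mathcal F$ over $K$, put
\[
H(\mathcal F)=\varinjlim_{r\to1}H^1_v\big(\{r\leq|T|\leq r^{-1}\}_\infty,\mathcal F\big).
\]
For $\ell$ prime to $p$, the group $\mu_\ell$ acts on the Kummer tower by rotations. Let $\mathrm{Tr}_\ell=\sum_{\xi\in\mu_\ell}\xi^*$. We claim that every class in $H(C)$ is killed by $p^e$ times a product of operators $\mathrm{Tr}_\ell$.

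Intersecting $C$ with a full flag in $\ma$ gives a filtration with $e$ graded pieces, each an open subgroup $I\subseteq\G_a$. By Lemma~\ref{l:Ga}, it suffices to show that $p$ kills $H(I^0)$ and that every class in $H(\mu_p)$ is killed by some $\mathrm{Tr}_\ell$.

The first statement holds because $I^0$ is a filtered union of copies of $\O^+$, and $H^1_v(\O^+)$ is almost zero on affinoid perfectoid spaces.

For the second, a class in $H(\mu_p)$ is the Kummer class of a unit on a closed annulus at finite level, with coordinate $z=T^{1/p^k}$. Constants and powers of $z$ are $p$-th powers in the tower. We may thus take the unit to be $1+h$ with $|h|<1$. Then $\prod_\xi\xi^*(1+h)=1+h'$, where $|h'|<1$ and $h'$ is a series in $z^{\pm\ell}$. On a fixed smaller annulus, the non-constant terms of $h'$ tend uniformly to $0$ as $\ell\to\infty$. So $1+h'$ is a $p$-th power there for large $\ell$. This proves the claim.

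Since $\omega$ is invariant under rotations, $\mathrm{Tr}_\ell$ multiplies the type by $\ell$. We thus obtain a $C$-torsor on $U_v$ that is trivial on $U_\infty$ and has type $x'\omega$, where $x'=u'p^ex$ with $u'$ prime to $p$.

\emph{Step 3: averaging the cocycle.} This torsor is given by a cocycle $\Gamma\to C(U_\infty)$. Let
\[
f=\sum_{a\in\Z[1/p]}f_aT^a,\qquad f_a\in\ma(K),
\]
be its value at $1\in\Gamma$. The summands of \eqref{eq:dec} with $a\neq0$ contribute no cohomology. So the part of $f$ with integral exponents is the constant $\pm x'$.

The group $C$ contains a ball around $0$, and this ball contains almost all of the $f_a$. Discarding almost all non-constant terms, we obtain a Laurent polynomial $f'(z)$ in some $z=T^{1/p^k}$. It has constant term $\pm x'$ and maps the unit circle to $C$. For large $\ell$ prime to $p$,
\[
\pm\ell x'=\sum_{\xi\in\mu_\ell}f'(\xi)\in C(K).
\]
Since $C(K)$ is a $\Z_p$-module, it follows that $p^ex\in C(K)$.
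\end{proof}

\subsection{The general case}

The following argument does not use the finiteness of $\pi_0(G)$.

\begin{proof}[Proof of $(4)\Rightarrow(1)$ in Theorem~\ref{t:main}]
We may take $K'=K$. Let $X$ be the given Tate curve, let $x\in\mg(K)$, and put $V=S(G,x\omega)$. The stabiliser $G_x\subseteq G(K)$ of $x$ acts on the Higgs bundle $(G,x\omega)$, and hence on $V$.

Let $A\subseteq G$ be the centraliser of $G_x$, a Zariski closed subgroup. For small $t$, the element $\exp(tx)$ is central in $G_x$. Therefore $A(K)\subseteq G_x$, the group $A$ is commutative, and $x\in\Lie A$.

Let $P\subseteq V$ be the subsheaf of sections $y$ such that $g(y)=y\cdot g$ for all $g\in G_x$. By Definition~\ref{d:simpson}, \'etale-locally we have $V=U_\infty\times^\Gamma G$, with $G_x$ acting by left multiplication. Under this identification, $P=U_\infty\times^\Gamma A$. So $P$ is an $A$-torsor on $X_v$ of type $x\omega$.

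Restrict $P$ to an annulus in $X$. Proposition~\ref{p:annulus} then shows that $p^{\dim G}x\in\log\wh G(K)$. Since $x$ was arbitrary, $\log\colon\wh G(K)\to\mg(K)$ is surjective.
\end{proof}

\end{document}
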